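\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\df}{\bf \em}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\warn}{\mathsf{w}}
\newcommand{\filler}{\mathsf{f}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[A short proof of ergodic universality]{A short proof of ergodic universality under almost weak specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quas and Soo extended the Krieger generator theorem from full shifts to homeomorphisms that have almost weak specification, are asymptotically entropy expansive, and have the small boundary property. We give a short proof of their theorem that uses only the first hypothesis. Specification allows a prescribed code to be shadowed equivariantly outside a small set that is known in advance. Two applications of the maximal ergodic inequality then produce a code that can be read whatever happens on that set.
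\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Throughout, $S$ is a homeomorphism of a compact metric space $(Y,d)$, and $T$ is an invertible ergodic measure-preserving transformation of a non-atomic Lebesgue probability space $(X,\mu)$. A measurable map $\Psi\colon X\to Y$ is {\df equivariant} if $\Psi\circ T=S\circ\Psi$ almost everywhere. It is an {\df embedding} if it is also one-to-one on a set of full measure. The system $(Y,S)$ is {\df universal} if every $(X,\mu,T)$ with $h_\mu(T)<\htop(S)$ has an embedding into it, and {\df fully universal} if we may always require in addition that $\Psi_*\mu$ has full support. Full shifts are universal, by Krieger's theorem \cite{Krieger}. Lind and Thouvenot \cite{LinTho} treated hyperbolic automorphisms of the two-torus and asked about the non-hyperbolic case, which was settled by Quas and Soo \cite{QS}.

\begin{theorem}[Quas and Soo]
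\label{result-toral}
Every automorphism of a torus is universal. If none of its eigenvalues is a root of unity, then it is fully universal.
\end{theorem}

The relevant property of these maps is the following. We say that $S$ has {\df almost weak specification} if for each $\e>0$ there is a function $L_\e$ on the non-negative integers, with $L_\e(n)/n\to0$, that has this property: for any integers $a_1\le b_1<\cdots<a_k\le b_k$ with $a_i-b_{i-1}\ge L_\e(b_i-a_i)$ for $2\le i\le k$, and any $y_1,\ldots,y_k\in Y$, some $y\in Y$ satisfies $d(S^ny,S^ny_i)\le\e$ for all $i$ and all $a_i\le n\le b_i$.

\begin{theorem}
\label{result-gen}
If $S$ has almost weak specification, then $(Y,S)$ is fully universal.
\end{theorem}

The main theorem of \cite{QS} is Theorem \ref{result-gen} under two further hypotheses, asymptotic entropy expansiveness and the small boundary property. Quas and Soo conjectured that neither is needed, and they report that Weiss removed the first. The conjecture was proved by Burguet \cite{Burguet} and by Chandgotia and Meyerovitch \cite{CM}. Both papers also prove universality in the almost Borel sense, and \cite{CM} covers $\Z^d$-actions; we do not treat these extensions. What we offer is a simpler proof of Theorem \ref{result-gen}.

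The argument of \cite{QS} applies the Baire category theorem to a space of joinings. It relies on the Brin--Katok and Downarowicz--Weiss formulas, Hall's marriage theorem, and $\bar d$-estimates of entropy. Burguet embeds an inverse limit of subshifts of finite type, and uses the Downarowicz--Weiss formula and Hochman's embedding theorem \cite{Hochman}. Chandgotia and Meyerovitch improve an approximate embedding infinitely many times. In the proof below the coding is done once, at one scale, and no entropy of a measure on $Y$ is ever estimated. We use only the classical results listed in Section \ref{section-tools}. The deepest is Krieger's theorem for full shifts, which is also an input to \cite{QS}, although we need its sharp form.

\subsection*{Basic idea}
We cut the orbits of $T$ into blocks, label each block with a letter, and represent the letters by well-separated pieces of $S$-orbits. Specification gives an equivariant map that shadows these pieces, except on a set $H\subset X$ where we have no control. The set $H$ is as small as we like, and it is fixed before the labels are chosen. The danger is that inside $H$ the image orbit may imitate anything. So we surround $H$ by a larger set $H^*$, on which we write a warning letter, and surround $H^*$ by a buffer $H^{**}$, on which we write no data. If $x$ and $x'$ have the same image, then the warnings of $x'$ force its uncontrolled times into the buffer of $x$. Hence $x$ and $x'$ carry the same data, and we take the data to be a generator for an induced map.

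Several ingredients come from earlier work. Markers, separated orbit segments, and the occasional insertion of a prescribed point to obtain full support all appear in \cite{QS}. Separating the coding from the choice of a shadowing point is an idea of Burguet \cite{Burguet}. Limits of shadowings at finer and finer scales are used in \cite{Burguet,CM}. The count in Lemma \ref{code} is the Gilbert--Varshamov argument. Generators that tolerate arbitrary changes on part of the space occur in Seward's work \cite{Seward} on reduced $\sigma$-algebras, and zero-error stationary codes for noisy channels go back to Gray, Ornstein and Dobrushin \cite{GOD} and Kieffer \cite{Kieffer}. We have not seen the use of $H^*$ and $H^{**}$ elsewhere.

In Section \ref{section-examples} we deduce Theorem \ref{result-toral} from Theorem \ref{result-gen}. The shadowing is carried out in Section \ref{section-spec}, the letters are chosen in Section \ref{section-markers}, and the two are combined in Section \ref{section-proof}.

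\section{Generators, towers and the maximal inequality}
\label{section-tools}

All intervals are intervals of integers, and $|I|$ is the number of elements of $I$. All subsets of $X$ are measurable, and we discard invariant null sets freely. In particular, $T$ has no periodic points. For $E\subset X$ and $x\in X$, put
\[
E(x):=\{t\in\Z\colon T^tx\in E\}.
\]
If $\mu(E)>0$, then $E(x)$ is unbounded in both directions for almost every $x$.

\begin{theorem}[Krieger \cite{Krieger}]
\label{krieger}
If $A$ is a finite set and $h_\mu(T)<\log|A|$, then there is a measurable $\alpha\colon X\to A$ such that $x\mapsto(\alpha(T^nx))_{n\in\Z}$ is one-to-one on a set of full measure.
\end{theorem}

We will apply this to the first return map $T_D$ of a set $D$ of positive measure. This map is invertible and ergodic for the normalized measure on $D$, and by Abramov's formula \cite{Abramov} its entropy is $h_\mu(T)/\mu(D)$. The next two lemmas are standard; the results quoted in their proofs can be found in \cite{Petersen}.

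\begin{lemma}[Towers]
\label{tower}
For each $N\ge2$ there is a set $F\subset X$, with $1/N\le\mu(F)\le1/(N-1)$, all of whose return times are $N-1$ or $N$.
\end{lemma}

\begin{proof}
Rokhlin's lemma gives a set of positive measure whose return times are at least $N^2$. Write each integer $r\ge N^2$, in a fixed way, as a sum of terms equal to $N-1$ or $N$, and cut each excursion of length $r$ accordingly. Let $F$ consist of the initial points of the pieces. The bounds on $\mu(F)$ follow from Kac's formula.
\end{proof}

Given such a set $F$, an {\df $\boldsymbol{x}$-block} is an interval $[t,t^+)$, where $t<t^+$ are consecutive elements of $F(x)$. We call $t$ its {\df start}.

Let $K$ be a positive integer. A finite non-empty interval $I$ is {\df heavy} for a set $V\subset\Z$ if $|V\cap I|\ge|I|/K$. For $E\subset X$, define
\[
E^*:=\{x\in X\colon\text{some interval containing $0$ is heavy for }E(x)\}.
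\]
Then $E\subset E^*$, and $E^*(x)$ is the union of the intervals that are heavy for $E(x)$. In particular,
\begin{equation}
\label{short}
\text{if $|I|\le K$ and $I$ meets $E(x)$, then $I\subset E^*(x)$.}
\end{equation}

\begin{lemma}[Maximal inequality]
\label{maximal}
We have $\mu(E^*)\le2K\mu(E)$.
\end{lemma}

\begin{proof}
By the maximal ergodic inequality, the set of $x$ for which some interval $[0,b]$ is heavy for $E(x)$ has measure at most $K\mu(E)$. The same bound holds for the intervals $[a,-1]$, by considering $T^{-1}$. If $[a,b]$ is heavy and contains $0$, then one of $[a,-1]$ and $[0,b]$ is heavy.
\end{proof}

\section{Examples}
\label{section-examples}

Theorem \ref{result-gen} applies as it stands to subshifts with almost weak specification. Dateyama \cite{Dateyama} showed that an automorphism of a compact metric abelian group has almost weak specification whenever it is ergodic for Haar measure, so all such automorphisms are fully universal.

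\begin{proof}[Proof of Theorem \ref{result-toral}]
A toral automorphism with no root of unity among its eigenvalues has almost weak specification, by a theorem of Marcus \cite{Marcus}. This gives the second assertion.

Now let $S$ be given by any $B\in\mathrm{GL}_n(\Z)$. Write the characteristic polynomial of $B$ as $fg$, where $g$ is a product of cyclotomic polynomials and no root of $f$ is a root of unity. The entropy of $S$ is the sum of $\log|\lambda|$ over the eigenvalues with $|\lambda|>1$ \cite[Corollary 16]{Bowen}, so there is nothing to prove if $f=1$. Otherwise, the rational subspace $\ker f(B)$ of $\R^n$ projects to an invariant subtorus, on which $S$ has characteristic polynomial $f$. This restriction is universal and has the same entropy as $S$.
\end{proof}

\section{Specification}
\label{section-spec}

From now on $S$ has almost weak specification. A {\df target} is a measurable map $\phi$ from a subset $\dom\phi$ of $X$ to $Y$. It is {\df $\boldsymbol{\e}$-shadowable} if, for almost every $x$ and every $n\ge1$, there is a $y\in Y$ with
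\begin{equation}
\label{shadow}
d(S^iy,\phi(T^ix))<\e\quad\text{whenever $0\le i<n$ and $T^ix\in\dom\phi$.}
\end{equation}
It has {\df type $\boldsymbol{(N,m)}$} if, for almost every $x$, the set $(\dom\phi)(x)$ is a union of intervals of at most $N$ elements, at distance at least $m$ from one another, along each of which $t\mapsto\phi(T^tx)$ is a piece of an $S$-orbit. The following lemma is our only use of specification.

\begin{lemma}
\label{spec}
Fix $\e>0$ and an integer $q\ge1$. For all large $m$, every target of type $(qm,m)$ is $\e$-shadowable.
\end{lemma}

\begin{proof}
For large $m$ we have $L_{\e/2}(j)\le m$ for all $j\le qm$. Apply the definition of almost weak specification to the intervals that meet $[0,n)$.
\end{proof}

\begin{proposition}[Equivariant shadowing]
\label{shadowing}
Let $\e,\delta>0$. There is a set $H\subset X$, with $\mu(H)<\delta$, that has the following property. For every $\e$-shadowable target $\phi$ there is an equivariant map $\Psi\colon X\to Y$ such that $\Psi_*\mu$ has full support and $d(\Psi,\phi)<2\e$ almost everywhere on $\dom\phi\setminus H$.
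\end{proposition}

\begin{proof}
Put $\e_k:=2^{-k}\e$, and fix a sequence $(y_k)_{k\ge1}$ in $Y$ that visits every non-empty open set infinitely often. For $k=1,2,\ldots$ in turn, choose an integer $q_k\ge2$ with
\[
2/q_k<2^{-k}\min\{\delta,\mu(F_1),\ldots,\mu(F_{k-1})\},
\]
then $m_k$ so large that targets of type $(q_km_k,m_k)$ are $\e_k$-shadowable, and then a set $F_k$ as in Lemma \ref{tower} with $N=q_km_k$. Let
\[
G_k:=\bigcup_{|i|<m_k}T^iF_k\quad\text{and}\quad H:=\bigcup_{k\ge1}G_k.
\]
Since $\mu(G_k)\le(2m_k-1)/(q_km_k-1)\le2/q_k$, we have
\begin{equation}
\label{summable}
\sum_{k\ge1}\mu(G_k)<\delta\quad\text{and}\quad\sum_{j>k}\mu(G_j)<\mu(F_k)\ \text{ for all }k\ge1.
\end{equation}

Let $\phi_0:=\phi$, and suppose that $\phi_{k-1}$ is an $\e_{k-1}$-shadowable target. For $x\in F_k$ with return time $n$, the points $y$ that satisfy \eqref{shadow} for $\phi_{k-1}$ and $\e_{k-1}$ form a non-empty open set. Let $y$ be the first term of $(y_j)$ in this set, and put $\psi_k(T^ix):=S^iy$ for $0\le i<n$. This defines a measurable map $\psi_k\colon X\to Y$ with
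\[
d(\psi_k,\phi_{k-1})<\e_{k-1}\text{ on }\dom\phi_{k-1},\qquad
\psi_k(Tx)=S\psi_k(x)\text{ if }Tx\notin F_k.
\]
Let $\phi_k$ be the target that equals $y_k$ on $F_k$, equals $\psi_k$ on $X\setminus G_k$, and is undefined elsewhere. It has type $(q_km_k,m_k)$, so it is $\e_k$-shadowable and the induction continues.

By construction, for $k\ge1$,
\[
d(\psi_{k+1},\psi_k)<\e_k\text{ off }G_k,\qquad d(\psi_{k+1},y_k)<\e_k\text{ on }F_k.
\]
By \eqref{summable} and the Borel--Cantelli lemma, for almost every $x$, neither $x$ nor $Tx$ lies in $G_k$ once $k$ is large. Hence $\psi_k$ converges almost everywhere to an equivariant map $\Psi$. On $\dom\phi\setminus H$ we have $d(\Psi,\phi)<\sum_{k\ge0}\e_k=2\e$. Similarly, $d(\Psi,y_k)<2\e_k$ on $F_k\setminus\bigcup_{j>k}G_j$, a set of positive measure by \eqref{summable}. Every non-empty open set contains a ball $B(y_k,2\e_k)$, so $\Psi_*\mu$ has full support.
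\end{proof}

\section{Markers}
\label{section-markers}

For a finite interval $I$, let $d_I(y,y'):=\max_{i\in I}d(S^iy,S^iy')$. Fix $0<h<h'<\htop(S)$. By the description of topological entropy in terms of separated sets \cite[Section 7.2]{Walters}, there is an $\e>0$ such that, for every sufficiently long interval $I$, some set of at least $e^{h'|I|}$ points is $4\e$-separated for $d_I$. Note that an open $d_I$-ball of radius $2\e$ contains at most one point of such a set. Fix also an integer $q\ge8$ with $h'(q-7)>hq$.

Given $m\ge1$, let $N:=qm$ and $W:=[0,m)\cup[2m,N-m)$. Given also a {\df marker} $b\in Y$, we associate to each $a\in Y$ a word $w_a\colon W\to Y$ and a set $U_a\subset Y$:
\begin{align*}
w_a(i)&:=\begin{cases}S^ib&\text{if }0\le i<m,\\ S^ia&\text{if }2m\le i<N-m,\end{cases}\\
U_a&:=\{y\in Y\colon d(S^iy,w_a(i))<\e\text{ for all }i\in W\}.
\end{align*}

\begin{lemma}[Choice of the alphabet]
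\label{code}
For all large $m$ there are a marker $b$ and a finite set $A\subset Y$, with $|A|\ge e^{hN}+2$, that have the following property. If $a,a'\in A$ and $|j|\le N/2$, and some $y\in U_a$ has $S^jy\in U_{a'}$, then $a=a'$ and $|j|<2m$.
\end{lemma}

\begin{proof}
Let $I:=[4m,N-3m)$. Take a set $M$ that is $4\e$-separated for $d_{[0,m)}$ and a set $C$ that is $4\e$-separated for $d_I$, with $|M|\ge e^{h'm}$ and $|C|\ge e^{h'(q-7)m}$. Say that $b\in M$ \emph{occurs in} $a\in C$ if $d_{[0,m)}(S^ja,b)<2\e$ for some $0\le j<N$. At most $N$ points of $M$ occur in a given $a$, and $|M|\ge2N$ for large $m$. So some $b\in M$ occurs in at most half of the points of $C$. Take this $b$ as the marker, and let $C'$ be the set of points of $C$ in which it does not occur.

Let $a,a'\in C'$, and suppose that $y\in U_a$ and $S^jy\in U_{a'}$, where $|j|\le N/2$. If $j\ge2m$, then $j+[0,m)\subset[2m,N-m)$. Comparing both words with the orbit of $y$ gives $d_{[0,m)}(S^ja,b)<2\e$, which is impossible. Exchanging $a$ and $a'$ rules out $j\le-2m$. Thus $|j|<2m$. Now both $I$ and $j+I$ lie in $[2m,N-m)$, so $d_I(S^ja,a')<2\e$. Hence $a'$ is determined by $a$ and $j$.

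Join distinct $a,a'\in C'$ by an edge if such $y$ and $j$ exist. We have shown that every degree in this graph is less than $4m$. A maximal independent set $A$ therefore satisfies
\[
|A|\ge\frac{|C'|}{4m}\ge\frac{e^{h'(q-7)m}}{8m},
\]
and this exceeds $e^{hqm}+2$ for large $m$.
\end{proof}

\section{Proof of Theorem \ref{result-gen}}
\label{section-proof}

\begin{proof}[Proof of Theorem \ref{result-gen}: definition of $\Psi$]
Let $h_\mu(T)<h<\htop(S)$, and take $\e$ and $q$ as in Section \ref{section-markers}. Fix $m$ so large that Lemma \ref{code} holds and that targets of type $(N,m)$ are $\e/2$-shadowable, where $N=qm$. Let $A$ be given by Lemma \ref{code}, and let $F$ be given by Lemma \ref{tower}. Define the operation $E\mapsto E^*$ with
\[
K:=4N.
\]
Choose $\delta>0$ with $1/N-4K^2\delta>h_\mu(T)/(hN)$, and let $H$ be the set given by Proposition \ref{shadowing} for $\e/2$ and $\delta$. Put
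\[
D:=F\setminus H^{**}.
\]
Two applications of Lemma \ref{maximal} give $\mu(H^{**})\le4K^2\delta$, so $\mu(D)>h_\mu(T)/(hN)\ge0$. By Abramov's formula, the entropy of $T_D$ is less than $hN\le\log(|A|-2)$.

Set aside two letters of $A$, a {\df warning} $\warn$ and a {\df filler} $\filler$. By Theorem \ref{krieger}, there is a measurable map $\alpha\colon D\to A\setminus\{\warn,\filler\}$ such that the sequence $(\alpha(T_D^nx))_{n\in\Z}$ determines $x\in D$. For $x\in F\setminus D$, put $\alpha(x):=\warn$ if the $x$-block starting at $0$ is contained in $H^*(x)$, and $\alpha(x):=\filler$ otherwise. The {\df label} of the $x$-block starting at $t$ is $\alpha(T^tx)$. Since $H^*\subset H^{**}$, an $x$-block has label $\warn$ if and only if it is contained in $H^*(x)$. Its label lies outside $\{\warn,\filler\}$ if and only if its start is in $D(x)$.

Define a target by
\[
\phi(T^ix):=w_{\alpha(x)}(i)\quad\text{for $x\in F$ and $i\in W$.}
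\]
It has type $(N,m)$. Proposition \ref{shadowing} gives an equivariant map $\Psi$ such that $\Psi_*\mu$ has full support and $d(\Psi,\phi)<\e$ on $\dom\phi\setminus H$.
\end{proof}

Call an $x$-block {\df damaged} if it meets $H(x)$. By \eqref{short}, a damaged block has label $\warn$. If an undamaged $x$-block has start $t$ and label $a$, then $S^t\Psi(x)\in U_a$. Say that an $x$-block and an $x'$-block {\df face} each other if their starts differ by at most $N/2$. Blocks have length $N-1$ or $N$, so every $x$-block faces some $x'$-block, and blocks that face each other intersect.

\begin{proof}[Proof of Theorem \ref{result-gen}: injectivity]
We restrict to an invariant set of full measure on which all the almost sure statements above hold. As $D$ is disjoint from $H^*$, the sets $D(x)$ and $\Z\setminus H^*(x)$ are then unbounded in both directions. Suppose that $\Psi(x)=\Psi(x')$. Lemma \ref{code} gives the following.
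\begin{itemize}
\item[($\dagger$)] If an undamaged $x$-block faces an undamaged $x'$-block, then they have the same label, and their starts differ by less than $2m$.
\end{itemize}

\emph{Step 1: $H^*(x')\subset H^{**}(x)$.}
Let $J$ be a maximal interval in $H^*(x')$. It is finite; put $\ell:=|J|$ and $p:=|J\cap H(x')|$. Since $J$ contains an interval that is heavy for $H(x')$, we have $p\ge1$. By maximality, $J$ together with the next integer is not heavy for $H(x')$, so $Kp<\ell+1$. Thus
\[
p\le\ell/K\quad\text{and}\quad\ell\ge K=4N.
\]
The interval $J$ contains at least $\ell/N-2\ge2\ell/K$ whole $x'$-blocks, and they all have label $\warn$. At most $p$ of them are damaged, so at least $\ell/K$ are undamaged.

Each of these undamaged blocks faces an $x$-block. That $x$-block has label $\warn$, either because it is damaged or by ($\dagger$), and so it is contained in $H^*(x)$. Hence $J$ contains at least $\ell/K$ disjoint blocks that meet $H^*(x)$. So $J$ is heavy for $H^*(x)$, and $J\subset H^{**}(x)$.

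\emph{Step 2: $x'=T^jx$ for some $|j|<2m$.}
Let $t\in D(x)$. Then $t\notin H^{**}(x)$, so by Step 1, $t$ lies in neither $H^*(x)$ nor $H^*(x')$. By \eqref{short}, the interval $[t-N,t+2N)$ meets neither $H(x)$ nor $H(x')$. The $x$-block starting at $t$ is therefore undamaged, and so is an $x'$-block that faces it, with start $t'$ say. By ($\dagger$), we have $|t-t'|<2m$ and $\alpha(T^{t'}x')=\alpha(T^tx)$. In particular, $t'\in D(x')$.

The same holds with $x$ and $x'$ exchanged. Since the starts of distinct blocks of one point are at least $N-1>4m$ apart, $t\mapsto t'$ is an increasing bijection from $D(x)$ to $D(x')$. It preserves labels, so for any $t\in D(x)$,
\[
\alpha(T_D^n(T^tx))=\alpha(T_D^n(T^{t'}x'))\quad\text{for all }n\in\Z.
\]
By the choice of $\alpha$, we get $T^tx=T^{t'}x'$. Take $j:=t-t'$.

\emph{Step 3: $j=0$.}
By Step 2, every fibre of $\Psi$ is finite. We have $S^j\Psi(x)=\Psi(x')=\Psi(x)$, so the fibre of $x$ contains $T^{kj}x$ for every $k\in\Z$. As $x$ is not periodic, this forces $j=0$. Thus $x'=x$, and $\Psi$ is an embedding.
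\end{proof}

\end{document}
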